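\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Algebraicity via the diagonal bimodule]{Algebraicity of rigid analytic varieties via the diagonal bimodule}
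\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Montagnani's theorem that a smooth proper rigid analytic variety is algebraizable exactly when its category of perfect complexes is smooth and proper. The proof uses no moduli stacks and no derived geometry. The meromorphic functions that make the variety Moishezon are obtained by row reduction from equations for the support of the diagonal bimodule. As a complement, we show that the existence of a single generator already forces algebraizability.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The category of perfect complexes on a smooth proper algebraic variety has strong finiteness properties. It is generated by one object \cite{BV}, and it satisfies the following two conditions, which go back to Kontsevich.

\begin{definition*}
A small $k$-linear stable $\infty$-category $\cC$ is \emph{proper} if $\Hom_\cC(F,G)$ is a perfect complex of $k$-vector spaces for all $F$ and $G$. It is \emph{smooth} if the diagonal bimodule $\Hom_\cC(-,-)$ is compact among $\cC$-bimodules.
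\end{definition*}

Bondal and Van den Bergh suggested that finiteness properties of this kind single out the algebraic spaces among compact complex manifolds \cite[Remark 5.6.2]{BV}. To\"en and Vaqui\'e proved that smoothness and properness do so \cite{TV08}, and Montagnani established the non-Archimedean counterpart \cite[Theorem 3.1]{Mon25}. The purpose of this paper is to give a simpler proof of Montagnani's result.

\begin{theorem*}[Theorem \ref{thm:main}]
For a smooth proper rigid analytic variety $X$ over $k$, the $k$-linear category $\Perf(X)$ is smooth and proper if and only if $X$ is the analytification of an algebraic space.
\end{theorem*}

The difficulty is to produce $\dim X$ algebraically independent meromorphic functions out of a categorical hypothesis. We do this in two steps. Fix a connected affinoid open $V\subset X$. For every connected affinoid open $U$, the diagonal bimodule gives a perfect complex over the \emph{uncompleted} tensor product $\cO(U)\otimes_k\cO(V)$, whose fiber at a point $y\in V$ is the skyscraper sheaf at $y$ (Proposition \ref{prop:family}). Because the tensor product is uncompleted, equations for the support of this complex are finite sums $\sum_j f_j\otimes w_j$. We put the coefficient vectors $(f_j)$ in reduced row echelon form. This form is unique, so its entries glue to meromorphic functions on $X$. These functions cut out a general point of $V$, so $\dim X$ of them are algebraically independent (Proposition \ref{prop:functions}). For example, if $X$ is the projective line and $U=V$ is the unit disc, the equation is $t\otimes1-1\otimes t$, and row reduction of $(t,-1)$ returns the function $-1/t$.

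The second step also yields a criterion that depends only on the triangulated structure. It is not needed for the theorem above, and to our knowledge it is new.

\begin{theorem*}[Theorem \ref{thm:generator}]
A smooth proper rigid analytic variety $X$ is algebraizable if and only if $\Perf(X)$ is generated by one object under shifts, cones and retracts.
\end{theorem*}

\subsubsection*{Relation to other works}
The proof in \cite{Mon25} follows the plan of \cite{TV08}. It starts from the representability theorem for moduli of objects \cite{TV07}, identifies the analytification of the stack of simple objects with an analytic stack of simple perfect complexes on $X$, and embeds $X$ as an open subspace of the coarse moduli space. Meromorphic functions are then restricted from that space. Propositions \ref{prop:family} and \ref{prop:functions} replace all of these steps. From those two papers we keep the idea of recovering points from skyscraper sheaves and the reduction to the Moishezon property. In particular we conclude, as \cite{Mon25} does, with Conrad's algebraization theorem for Moishezon spaces \cite{Con}. Our proof of the easy implication is the usual one.

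The tools we use are classical. Lemma \ref{lem:perfect} is a form of the fact that pseudo-perfect modules over a smooth category are perfect \cite{TV07}, and Lemma \ref{lem:support} is standard (compare \cite[\S3]{Tho}). The row reduction is Weil's construction of the smallest field of definition of an ideal \cite[Chapter I, \S7]{Weil}. A criterion related to Theorem \ref{thm:generator}, which asks for a compact generator of the larger category of nuclear sheaves, is deduced in \cite{Mon26} from the main theorem of \cite{Mon25}.

\subsubsection*{Notations and conventions}
As in \cite{Mon25}, the field $k$ has characteristic $0$ and is complete for a nontrivial non-Archimedean absolute value. Throughout, $X$ is a smooth proper rigid analytic variety over $k$; in particular it is quasi-compact and separated. Its points are the classical points, and $k(y)$ denotes the residue field of $y$, a finite extension of $k$. Algebraic spaces are quasi-separated and locally of finite type over $k$, with analytification as in \cite{CT}. Tensor products of complexes are derived and are never completed. The reader may replace $k$-linear stable $\infty$-categories by pretriangulated dg categories everywhere.

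\section{Smooth categories and supports of perfect complexes}

This section contains the two algebraic facts that we need.

\subsection{Tensor products over a smooth category}
Let $\cC$ be a small $k$-linear stable $\infty$-category. Exact $k$-linear functors $M\colon\cC\to\Mod_k$ and $N\colon\cC^{\mathrm{op}}\to\Mod_k$ have a tensor product $N\otimes_\cC M$, given by the bar construction. It commutes with colimits in each variable, and the Yoneda lemma reads
\begin{equation}\label{eq:yoneda}
\Hom_\cC(-,F)\otimes_\cC M\simeq M(F),\qquad N\otimes_\cC\Hom_\cC(G,-)\simeq N(G).
\end{equation}
The compact bimodules form the thick subcategory generated by the free bimodules $\Hom_\cC(G,-)\otimes_k\Hom_\cC(-,F)$. The diagonal bimodule is the value at $k$ of the coevaluation of $\mathrm{Ind}(\cC)$, so our definition of smoothness agrees with the one in \cite{Mon25}.

\begin{lemma}\label{lem:perfect}
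Let $A$ and $R$ be commutative $k$-algebras, and let $M\colon\cC\to\Perf(A)$ and $N\colon\cC^{\mathrm{op}}\to\Perf(R)$ be exact $k$-linear functors. If $\cC$ is smooth, then $N\otimes_\cC M$ is perfect over $A\otimes_kR$.
\end{lemma}

\begin{proof}
Consider the exact functor $D\mapsto N\otimes_\cC D\otimes_\cC M$ from bimodules to $\Mod_{A\otimes_kR}$. By \eqref{eq:yoneda}, it sends a free bimodule to a complex $N(G)\otimes_kM(F)$, which is perfect. Hence it sends every compact bimodule to a perfect complex. Its value on the diagonal bimodule is $N\otimes_\cC M$.
\end{proof}

\subsection{Supports and annihilators}
Let $P$ be a perfect complex over a commutative ring $T$, not necessarily Noetherian. We write
\[
\End(P)=H^0(P^\vee\otimes_TP),\qquad \Ann(P)=\ker\bigl(T\to\End(P)\bigr),
\]
and we let $\Supp(P)$ be the set of primes $\mathfrak p$ with $P_{\mathfrak p}\not\simeq0$. Clearly $\End(P)$ commutes with flat base change. By Nakayama's lemma, $\mathfrak p\in\Supp(P)$ if and only if $P\otimes_T\kappa(\mathfrak p)\not\simeq0$, so $\Supp(P)$ commutes with arbitrary base change.

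\begin{lemma}\label{lem:support}
The set $\Supp(P)$ is the zero locus of $\Ann(P)$, and it is already the zero locus of finitely many elements of $\Ann(P)$.
\end{lemma}

\begin{proof}
We have $P_{\mathfrak p}\simeq0$ if and only if the identity of $P$ vanishes in $\End(P)_{\mathfrak p}$, that is, if and only if $\Ann(P)\not\subset\mathfrak p$. This is the first claim. A bounded complex of finite projective modules is described by finitely many matrices, so $P\simeq T\otimes_{T_0}P_0$ with $T_0\subset T$ a finitely generated subring and $P_0$ perfect over $T_0$. Finitely many elements generate $\Ann(P_0)$. They lie in $\Ann(P)$, and they cut out $\Supp(P)$ by base change.
\end{proof}

\section{Families of perfect complexes in rigid geometry}

In this section we attach a family of perfect complexes to the diagonal bimodule, and then extract meromorphic functions from it.

\subsection{Charts and families}
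A \emph{chart} is a nonempty connected affinoid open $U\subset X$. We use the following basic facts, for which we refer to \cite{Bosch}.

The ring $\cO(U)$ is a regular Noetherian Jacobson domain, and all its maximal ideals have height $\dim U$. Let $K(U)$ be its fraction field. For charts $U'\subset U$, the map $\cO(U)\to\cO(U')$ is flat, so it induces an inclusion $K(U)\subset K(U')$. A meromorphic function on a connected component $X_0$ of $X$ is a collection of elements $f_U\in K(U)$, indexed by the charts $U\subset X_0$ and compatible with these inclusions. Any two charts of $X_0$ are linked by a finite zigzag of inclusions. Thus the meromorphic functions form a field $K(X_0)$, which embeds in each $K(U)$.

Since $X$ is smooth, its perfect complexes are the complexes of $\cO_X$-modules with bounded coherent cohomology. It does not matter whether one uses the Tate or the \'etale topology here \cite[\S2.1]{CT}. For $F\in\Perf(X)$, put $F(U)=\mathrm R\Gamma(U,F)$. By the theorems of Tate and Kiehl on coherent sheaves over an affinoid, $\mathrm R\Gamma(U,-)$ is a symmetric monoidal equivalence $\Perf(U)\simeq\Perf(\cO(U))$, and
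\begin{equation}\label{eq:restriction}
\cO(U')\otimes_{\cO(U)}F(U)\simeq F(U')\qquad\text{for }U'\subset U,
\end{equation}
naturally in $F$.

\begin{definition}\label{def:family}
Let $R$ be a commutative $k$-algebra. A \emph{family} $P$ with base $R$ assigns to each chart $U$ a perfect complex $P_U$ over $\cO(U)\otimes_kR$, in such a way that $P_{U'}\simeq\cO(U')\otimes_{\cO(U)}P_U$ over $\cO(U')\otimes_kR$ whenever $U'\subset U$.

The family \emph{detects} a point $y$ of a chart $V$ if there are a finite extension $\kappa/k$ and a $k$-algebra map $R\to\kappa$ such that $P_V\otimes_R\kappa$, regarded as a complex of $\cO(V)$-modules, has support $\{y\}$.
\end{definition}

No compatibility between the equivalences is required, because we will only use annihilators and supports.

\subsection{The family attached to the diagonal bimodule}

\begin{proposition}\label{prop:family}
If $\Perf(X)$ is smooth and $V$ is a chart, there is a family that detects every point of $V$.
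\end{proposition}

\begin{proof}
Put $\cC=\Perf(X)$ and $R=\cO(V)$. For each chart $U$, consider the functors
\begin{align*}
M_U&\colon\cC\to\Perf(\cO(U)), & F&\mapsto F(U),\\
N&\colon\cC^{\mathrm{op}}\to\Perf(R), & F&\mapsto F^\vee(V),
\end{align*}
and set $P_U=N\otimes_\cC M_U$. By Lemma \ref{lem:perfect} and \eqref{eq:restriction}, this is a family with base $R$.

Let $y\in V$, and let $\delta_y$ be the skyscraper sheaf with stalk $k(y)$ at $y$. It is coherent, hence perfect. The cohomology sheaves of $F^\vee\otimes\delta_y$ are coherent and supported at $y$, so we have, naturally in $F$,
\[
N(F)\otimes_Rk(y)\simeq\mathrm R\Gamma(V,F^\vee\otimes\delta_y)\simeq\mathrm R\Gamma(X,F^\vee\otimes\delta_y)\simeq\Hom_\cC(F,\delta_y).
\]
Therefore \eqref{eq:yoneda} gives
\[
P_V\otimes_Rk(y)\simeq\Hom_\cC(-,\delta_y)\otimes_\cC M_V\simeq\delta_y(V)=k(y),
\]
linearly for the action of $\cO(V)$ through $M_V$. So $P$ detects $y$.
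\end{proof}

\subsection{Meromorphic functions from a family}

\begin{proposition}\label{prop:functions}
Let $V$ be a chart in a connected component $X_0$ of dimension $n$. If the points of $V$ detected by some family $P$ are Zariski dense in $\Spec\cO(V)$, then $\trdeg_kK(X_0)\geq n$.
\end{proposition}

\begin{proof}
Let $R$ be the base of $P$ and put $A=\cO(V)$. By Lemma \ref{lem:support}, finitely many elements of $\Ann(P_V)$ cut out $\Supp(P_V)$ in $\Spec(A\otimes_kR)$. They lie in $A\otimes_kW$ for some finite-dimensional subspace $W\subset R$. Fix a basis $w_1,\dots,w_m$ of $W$, and for each chart $U\subset X_0$ set
\[
J(U)=\ker\bigl(\cO(U)\otimes_kW\to\End(P_U)\bigr)\subset\cO(U)^m.
\]
The module $J(V)$ lies in $\Ann(P_V)$ and contains the chosen elements, so its zero locus is $\Supp(P_V)$. By flat base change, $J(U')=\cO(U')\cdot J(U)$ for $U'\subset U$.

The subspace $K(U)\cdot J(U)$ of $K(U)^m$ is the row space of a unique matrix in reduced row echelon form with no zero rows. Such a matrix keeps this form over any larger field. By uniqueness, the matrices for $U$ and $U'$ agree whenever $U'\subset U$. As $X_0$ is connected, they all come from a single matrix $(f_{ij})$ with entries in $K(X_0)$.

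Put $h_i=\sum_jf_{ij}\otimes w_j$. The finitely generated $A$-module $J(V)$ spans the same $K(V)$-vector space as the $h_i$. Clearing denominators, we find $0\neq a\in A$ such that all $f_{ij}$ lie in $A_a=A[1/a]$ and the $h_i$ generate $J(V)[1/a]$ over $A_a$. Let
\[
S=k[f_{ij}]\subset A_a\cap K(X_0).
\]
Then, inside $\Spec(A_a\otimes_kR)$, the support of $P_V$ is cut out by the elements $h_i\in S\otimes_kR$.

By density, $P$ detects a point $y\in V$ with $a(y)\neq0$, say through $R\to\kappa$. Let $Z$ be the support of $P_V\otimes_R\kappa$ in $\Spec(A_a\otimes_k\kappa)$. Its image under the finite map to $\Spec A_a$ is $\{y\}$, so $Z$ is a nonempty finite set of closed points. On the other hand, $Z$ is cut out by the images of the $h_i$ in $S\otimes_k\kappa$, so it is a union of fibers of
\[
\Spec(A_a\otimes_k\kappa)\longrightarrow\Spec(S\otimes_k\kappa).
\]
The fiber through a point $z\in Z$ therefore has dimension $0$. The local ring of $A_a\otimes_k\kappa$ at $z$ has dimension $n$, because $A_a\otimes_k\kappa$ is finite free over $A_a$ and $y$ has height $n$. For a local map of Noetherian local rings, the dimension of the target is at most the dimension of the source plus that of the closed fiber \cite[Theorem 15.1]{Mat}. Hence
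\[
n\leq\dim(S\otimes_k\kappa)=\dim S=\trdeg_kS\leq\trdeg_kK(X_0).\qedhere
\]
\end{proof}

\section{Main theorem}

\begin{theorem}\label{thm:main}
For a smooth proper rigid analytic variety $X$ over $k$, the $k$-linear category $\Perf(X)$ is smooth and proper if and only if $X\simeq Y^{\an}$ for some algebraic space $Y$ over $k$.
\end{theorem}

\subsection{Moishezon spaces and the end of the proof}
We use the non-Archimedean analogue of Artin's theorem on Moishezon spaces. We state it only for smooth varieties, whose irreducible components are their connected components.

\begin{theorem}[Conrad \cite{Con}]\label{thm:conrad}
Every connected component $X_0$ of a smooth proper rigid analytic variety $X$ satisfies $\trdeg_kK(X_0)\leq\dim X_0$. If equality holds for all components, that is, if $X$ is Moishezon, then $X$ is the analytification of a proper algebraic space over $k$.
\end{theorem}

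\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Perf(X)$ is smooth. Let $X_0$ be a connected component and $V\subset X_0$ a chart. By Proposition \ref{prop:family}, some family detects all points of $V$. These points are Zariski dense, since $\cO(V)$ is Jacobson. Proposition \ref{prop:functions} gives $\trdeg_kK(X_0)\geq\dim X_0$, and Theorem \ref{thm:conrad} shows that $X$ is algebraizable.

Conversely, suppose that $X\simeq Y^{\an}$. The analytifications of the quasi-compact open subspaces of $Y$ form an admissible covering of the quasi-compact space $X$. So one of these subspaces contains all closed points of $Y$, and therefore equals $Y$. An algebraic space of finite type with smooth proper analytification is smooth and proper \cite[\S2.3]{CT}. By GAGA, analytification is then an equivalence on complexes with bounded coherent cohomology \cite[Theorem 1.3]{PY}, that is, $\Perf(Y)\simeq\Perf(X)$.

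The category $\Perf(Y)$ is proper by finiteness of coherent cohomology. Moreover, $\QCoh(Y)$ has a compact generator and its compact objects are the perfect complexes \cite[Tags 09IY and 09M8]{Stacks}; the same holds for $Y\times Y$. By \cite[Theorem 1.2]{BFN}, integral transforms identify $\QCoh(Y\times Y)$ with the category of colimit-preserving $k$-linear endofunctors of $\QCoh(Y)$, which is the category of $\Perf(Y)$-bimodules. The diagonal bimodule corresponds to $\Delta_*\cO_Y$. This sheaf is coherent on the regular space $Y\times Y$, hence perfect, hence compact. So $\Perf(Y)$ is smooth.
\end{proof}

\begin{remark}
Properness of $\Perf(X)$ was not used to prove algebraizability, and Sections 1 and 2 make no use of the characteristic of $k$.
\end{remark}

\subsection{Categories with a generator}
We now show that one generator can take the place of smoothness.

\begin{theorem}\label{thm:generator}
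A smooth proper rigid analytic variety $X$ over $k$ is algebraizable if and only if $\Perf(X)$ is the thick subcategory generated by a single object.
\end{theorem}

The single family of Proposition \ref{prop:family} is replaced by countably many families of twisted complexes in the sense of Bondal and Kapranov \cite{BK}.

\begin{lemma}\label{lem:countable}
If $\Perf(X)$ is the thick subcategory generated by an object $E$, there is a countable set of families such that each point of each chart is detected by one of them.
\end{lemma}

\begin{proof}
Represent $E$ by a bounded below complex of injective $\cO_X$-modules, and let $B$ be its dg algebra of endomorphisms. By Kiehl's finiteness theorem, $H^*(B)$ is finite-dimensional. Start with the subalgebra generated by cocycles representing a basis of $H^*(B)$, and repeatedly adjoin primitives for a homogeneous basis of those elements that are coboundaries in $B$. The union is a dg subalgebra $B_0$ of countable dimension such that $B_0\to B$ is a quasi-isomorphism.

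Call \emph{twisted complex} a complex of the form
\[
T=\Bigl(\bigoplus_{i=1}^rE[m_i],\ d+\theta\Bigr),\qquad(d+\theta)^2=0,
\]
where $\theta$ is a strictly upper triangular matrix of degree $1$ with entries in $B_0$. Filtering by rows shows that the columns with entries in $B_0$ form a quasi-isomorphic subcomplex of $\Hom^\bullet(E,T)$. So every map $E[m]\to T$ in the derived category is represented by such a column, and its cone is again a twisted complex. By induction, every object of the triangulated subcategory generated by $E$ is equivalent to a twisted complex. For each point $y$, this subcategory contains an object $\delta_y\oplus F$. It therefore contains $\delta_y\oplus\delta_y[1]$, which is the cone of the projector onto $F$ (a standard device, compare \cite{Tho}).

Fix a homogeneous basis of $B_0$. There are countably many choices of $r$, of the $m_i$, and of a finite subset of this basis. For each choice, the matrices $\theta$ with entries in the span of the subset and with $(d+\theta)^2=0$ are the $k$-points of an affine scheme $\Spec R$, defined by equations of degree at most $2$ in the coefficients. Let $\Theta$ be the universal solution, and put
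\[
P_U=\Bigl(\bigoplus_{i=1}^r\Gamma(U,E)[m_i]\otimes_kR,\ d+\Theta\Bigr).
\]
This complex has a finite filtration whose graded pieces are shifts of $E(U)\otimes_kR$. Checking on graded pieces, we see that $P$ is a family, and that $P_U\otimes_Rk\simeq T(U)$ at the $k$-point corresponding to a twisted complex $T$. Taking $T\simeq\delta_y\oplus\delta_y[1]$ shows that one of these families detects $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generator}]
If $X\simeq Y^{\an}$, we saw above that $\Perf(X)\simeq\Perf(Y)$ and that $\QCoh(Y)$ has a compact generator. Such an object generates the compact objects as a thick subcategory \cite[Tag 09SR]{Stacks}.

Conversely, assume that there is a generator, and let $V$ be a chart of dimension $n$. By Proposition \ref{prop:functions} and Theorem \ref{thm:conrad}, it suffices to show that one of the families of Lemma \ref{lem:countable} detects a Zariski dense subset of $V$. If none does, then $V$ is covered by the zero sets of countably many nonzero elements $a_j\in\cO(V)$. Choose a Noether normalization $k\langle t_1,\dots,t_n\rangle\subset\cO(V)$. Each $a_j$ divides a nonzero $b_j\in k\langle t_1,\dots,t_n\rangle$. Every point of the closed unit ball of $k^n$ lies under a point of $V$, so it is a zero of some $b_j$. But the zero set of each $b_j$ is closed and nowhere dense in this complete metric space, which contradicts Baire's theorem.
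\end{proof}

\end{document}
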